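\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\sD}{\slashed{\Delta}}
\newcommand{\uL}{\underline{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Rough sound waves via Kirchhoff's formula]{Rough sound waves via Kirchhoff's formula:\\ a short proof for $3D$ compressible Euler flow}
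\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disconzi, Luo, Mazzone, and Speck bounded from below the time of classical existence for the $3D$ compressible Euler equations in terms of the $H^{2^+}$ norm of the density and velocity, together with Sobolev and H\"older norms of the vorticity and entropy. We give a short, self-contained proof of their theorem, for an arbitrary equation of state. The Strichartz estimate at its core is derived in three steps: \textbf{i)} we control one sound cone at a time, using one transport equation and one elliptic estimate; \textbf{ii)} we integrate the wave equation over that cone and obtain Kirchhoff's formula, up to an error bounded by the energy flux; and \textbf{iii)} we bound the resulting spherical means by estimating the overlap of two thin shells. No Strichartz estimate or result on rough null hypersurfaces is quoted.
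\end{abstract}

\maketitle

\section{Introduction and overview of the main result}

Our subject is the compressible Euler system on $\R^{1+3}$,
\begin{equation}\label{E:EULER}
B\varrho=-\varrho\dive v,\qquad Bv=-\varrho^{-1}\nabla p,\qquad Bs=0,\qquad B:=\partial_t+v\cdot\nabla,
\end{equation}
for the density $\varrho>0$, the velocity $v$, and the entropy $s$. The pressure $p=p(\varrho,s)$ is any smooth function for which the sound speed $c:=\sqrt{\partial p/\partial\varrho}$ is positive. We write $\nabla$ for the spatial gradient and $\partial:=(\partial_t,\nabla)$.

Energy estimates and Sobolev embedding control the time of existence in terms of the $H^{(5/2)^+}$ norm of the data. Disconzi, Luo, Mazzone, and Speck \cite{DLMS} showed that $H^{2^+}$ is enough for $(\varrho,v)$, provided that the vorticity and entropy are smoother. The exponent $2$ is the threshold given by Lindblad's examples \cite{Li}. The main difficulty is to prove an $L^2_tL^\infty_x$ Strichartz estimate for a wave operator whose coefficients are only as regular as the solution. We give a direct proof of that estimate, and with it a new proof of their theorem.

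\subsection{The wave-transport formulation}
Fix a background density $\bar\varrho>0$ and set $\rho:=\ln(\varrho/\bar\varrho)$ and $a:=\varrho^{-1}\partial p/\partial s$. Then \eqref{E:EULER} reads
\begin{equation}\label{E:EULER2}
B\rho=-\dive v,\qquad Bv=-c^2\nabla\rho-a\nabla s,\qquad Bs=0.
\end{equation}

\begin{definition}[The fluid variables of \cite{Sp,DLMS}]
We set $\Omega:=e^{-\rho}\curl v$, $S:=\nabla s$, and
\[
\mathcal C:=e^{-\rho}\curl\Omega+e^{-2\rho}ac^{-2}\big(S\cdot\nabla v-(\dive v)S\big),\qquad
\mathcal D:=e^{-2\rho}(\dive S-S\cdot\nabla\rho).
\]
We group the unknowns as $U:=(\rho,v,s)$, $Y:=(\Omega,S)$, $V:=(U,Y)$, and $Z:=(\mathcal C,\mathcal D)$. The acoustical wave operator is
\[
\square=g^{\alpha\beta}(U)\partial_\alpha\partial_\beta:=-\partial_t^2-2v^i\partial_i\partial_t-v^iv^j\partial_i\partial_j+c^2\Delta=-B^2+c^2\Delta+(Bv)\cdot\nabla .
\]
\end{definition}

In schematic formulas, $f(\cdot)$ is a smooth coefficient that may change at each occurrence, and a product of arrays means a sum of products of their components. The following identities are a weak form of those of Luk--Speck \cite{LS} and Speck \cite{Sp}. We include their derivation.

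\begin{proposition}[Wave-transport equations]\label{P:EQ}
Smooth solutions of \eqref{E:EULER} satisfy $\partial_tU=f(U)\nabla U$, $\partial_tV=f(V)\nabla V$, $Z=f(V)\nabla V$, and
\begin{align}
\square U&=f(U)Z+f(U)\nabla U\,\nabla U,\label{E:WAVE}\\
(\dive Y,\curl Y)&=f(U)Z+f(V)\nabla U,\label{E:DIVCURL}\\
BZ&=f(V)\nabla U\,\nabla V+f(V)\nabla V.\label{E:TRANS}
\end{align}
\end{proposition}

\begin{proof}
We use $[B,\partial_i]=-\partial_iv\cdot\nabla$ and $Y=f(U)\nabla U$. Differentiating \eqref{E:EULER} gives
\[
B\Omega=\Omega\cdot\nabla v+e^{-\rho}a\,\nabla\rho\times S,\qquad BS_i=-S_k\partial_iv^k .
\]
Also $\dive\Omega=-\Omega\cdot\nabla\rho$ and $\curl S=0$. With the definitions, this proves every claim except \eqref{E:WAVE} and \eqref{E:TRANS}.

Modulo terms $f(U)\nabla U\nabla U$, equation \eqref{E:EULER2} gives $B^2\rho\equiv c^2\Delta\rho+a\dive S$, $B^2v\equiv c^2\Delta v+c^2\curl\curl v$, and $B^2s=0$. Moreover $\Delta s=\dive S\equiv e^{2\rho}\mathcal D$ and $\curl\curl v\equiv e^{2\rho}\mathcal C$. This proves \eqref{E:WAVE}.

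Now let $\simeq$ denote equality modulo terms like those on the right of \eqref{E:TRANS}. Then $f(V)\nabla\curl v\simeq0$, $f(V)\nabla S\simeq0$, and $B\partial_iv\simeq-c^2\partial_i\nabla\rho$. Hence
\begin{align*}
B\curl\Omega&\simeq e^{-\rho}a\,(S\cdot\nabla\nabla\rho-S\Delta\rho),\\
B\big(S\cdot\nabla v-(\dive v)S\big)&\simeq-c^2(S\cdot\nabla\nabla\rho-S\Delta\rho),\\
B\dive S&\simeq-S\cdot\Delta v\simeq-S\cdot\nabla\dive v\simeq B(S\cdot\nabla\rho).
\end{align*}
Thus $B\mathcal C\simeq0$ and $B\mathcal D\simeq0$.
\end{proof}

\subsection{Statement of the main result}
We call a solution \emph{smooth} if $U$ is a smooth function of $t$ with values in $H^k(\R^3)$ for every $k$. As in \cite{DLMS}, this is only a qualitative assumption, and no constant depends on it.

\begin{theorem}[Control of the time of classical existence]\label{T:MAIN}
Let $2<N\le5/2$, $0<\alpha<1$, and $D<\infty$. Let $\mathfrak K$ be a compact subset of state space on which $\varrho$ and $c$ are positive. Consider a smooth solution of \eqref{E:EULER} such that at $t=0$:
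\begin{enumerate}
\item $\|(\varrho-\bar\varrho,v,\curl v)\|_{H^N}+\|s\|_{H^{N+1}}\le D$;
\item $\|(\mathcal C,\mathcal D)\|_{C^{0,\alpha}}\le D$;
\item the data take values in the interior of $\mathfrak K$.
\end{enumerate}
Fix $\gamma\in(0,\alpha]$ with $\gamma<N-2$. There are $T>0$ and $C<\infty$, depending only on $D$ and $\mathfrak K$ (and on $N$, $\alpha$, $\gamma$, $\bar\varrho$, and the equation of state), such that the solution exists and is smooth on $[0,T]$, and
\[
\sup_{0\le t\le T}\Big\{\|(\varrho-\bar\varrho,v,\curl v)\|_{H^N}+\|s\|_{H^{N+1}}+\|(\mathcal C,\mathcal D)\|_{C^{0,\gamma}}\Big\}+\|\partial(\varrho,v,s)\|_{L^2([0,T])C^{0,\gamma}}\le C .
\]
\end{theorem}

This is \cite[Theorem 1.2]{DLMS}, with an explicit range for the H\"older exponent that is propagated.

\subsection{Connections with prior work}
For quasilinear wave equations, and hence for irrotational isentropic flows, the $H^{2^+}$ result is due to Smith and Tataru \cite{ST}, who used a wave packet parametrix. Wang \cite{W17} gave a second proof, based on conformal energy estimates and building on \cite{Kl,KR03}. The proofs for flows with vorticity that we know follow one of these two routes. The papers \cite{DLMS} and \cite{W22} follow \cite{W17}, while Andersson and Zhang \cite{ZA,AZ} follow \cite{ST}. The results of \cite{W22,ZA} for barotropic flows, and of \cite{AZ} for $p=\varrho^\kappa e^s$, do not need hypothesis (2) and are stronger than Theorem~\ref{T:MAIN} in that respect. We do not attempt to remove (2).

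Our route is different from both. It has no wave packets and no conformal energy. It needs no frequency-dependent partition or rescaling of the time interval, and no special initial foliation. It never estimates the torsion, the mass aspect function, a conformal factor, or any derivative of the curvature of a cone in a direction transversal to that cone.

Several of its ingredients are known, although we prove all of them here.
\begin{itemize}
\item The flux bound for $(\mathcal C,\mathcal D)$ on sound cones and the Schauder-transport argument are ideas of \cite{DLMS}.
\item The pairing of the Raychaudhuri and Codazzi equations goes back to \cite{CK}. The use of the wave equation to renormalize the former comes from \cite{Kl,KR03,ST}. Flux bounds with angular exponent slightly above $2$ are used in \cite{W17}.
\item Kirchhoff formulas on curved spacetimes go back to Sobolev and Choquet-Bruhat. Versions whose error terms live on one cone are due to Klainerman and Rodnianski \cite{KR07} and Shao \cite{Sh}.
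\item Our maximal function is a curved version of that of Kolasa and Wolff \cite{KW}. Its link to Strichartz-type estimates in flat space appears in \cite{Ob}. Overlap bounds for wave packets, based on the $C^1$ geometry of light cones, are central to \cite{ST}.
\end{itemize}
What we believe to be new is the reduction of the rough Strichartz estimate to this maximal function (Proposition~\ref{P:KIRCH}), together with the proof of the overlap bound for rough spheres (Lemma~\ref{L:OVERLAP}).

\subsection{Paper outline}
Sect.\,\ref{S:MODEL} explains the idea in the flat case. Sect.\,\ref{S:BOOT} sets up a bootstrap argument, and Sects.\,\ref{S:ENERGY}--\ref{S:FLUX} contain the energy estimates. In Sects.\,\ref{S:STRICH}--\ref{S:SCHAUDER}, we state the Strichartz estimate and deduce Theorem~\ref{T:MAIN} from it. In Sects.\,\ref{S:CONES}--\ref{S:CONEEST}, we construct and estimate the sound cones. Sect.\,\ref{S:PROOF} proves the Strichartz estimate.

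\section{A model problem}\label{S:MODEL}
This section is motivation only. If $\partial_t^2\phi=\Delta\phi$, then Kirchhoff's formula bounds $\|\phi(t)\|_{L^\infty}$, up to an easier term, by
\[
\M f(t)=\sup_x\,t^{-1}\int_{|y-x|=t}|f|\,dA,\qquad f=\partial\phi(0).
\]
If $f$ has frequency $\delta^{-1}$, the sphere can be thickened to a shell of width $\delta$. Two such shells, of radii $t$ and $t'$, meet in volume $O\big(\delta^2tt'/(|t-t'|+\delta)\big)$, wherever they are centered. By duality, $\|\M f\|_{L^2_t}\lesssim\log(1/\delta)\|f\|_{L^2}$. This is the $L^2_tL^\infty_x$ Strichartz estimate, with a logarithmic loss.

For a rough metric, Kirchhoff's formula acquires an error, which is an integral over the backward cone. The key point is that this error can be written so that it contains only derivatives of $\phi$ \emph{tangent} to the cone. The energy flux then bounds it uniformly in $(t,x)$, and a uniform bound is more than we need. As for the overlap bound, it survives as long as the sections of all cones are $C^1$-close to round spheres.

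\section{Notation, standard tools, and bootstrap assumptions}\label{S:BOOT}

\subsection{Notation and standard tools}
Put $\sigma:=N-2\in(0,1/2]$ and $C^\gamma:=C^{0,\gamma}(\R^3)$. Mixed norms are taken over $[0,T]\times\R^3$. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition, and write $u_\lambda:=P_\lambda u$. The symbol $Q_\lambda$ denotes either $P_\lambda$ or $\lambda^{-1}\partial_jP_\lambda$.

Besides the inequalities of Sobolev, Bernstein, and Hardy, we quote only the following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Continuation} \cite[Chapter 2]{Ma}. Smooth data as in Theorem~\ref{T:MAIN} launch a unique smooth solution. It continues as long as $U$ stays in a compact subset of $\{c>0\}$ and $\int\|\partial U\|_{L^\infty}dt$ stays finite.
\item[(F2)] \emph{Products} \cite[Chapter 2]{BCD}. For $k>0$, we have $\|uw\|_{H^k}\lesssim\|u\|_{L^\infty}\|w\|_{H^k}+\|w\|_{L^\infty}\|u\|_{H^k}$ and $\|f(u)-f(0)\|_{H^k}\le C(\|u\|_{L^\infty})\|u\|_{H^k}$. For $0\le k\le2$, we have $\|uw\|_{H^k}\lesssim\|u\|_{H^2}\|w\|_{H^k}$.
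\item[(F3)] \emph{Schauder's estimate.} Vectorfields on $\R^3$ satisfy $\|\nabla w\|_{C^\gamma}\lesssim\|(\dive w,\curl w)\|_{C^\gamma}+\|w\|_{L^2}$.
\item[(F4)] \emph{The Codazzi operator.} For $1<m<\infty$, symmetric $2$-tensors $k$ on the round sphere satisfy $\|k\|_{W^{1,m}}\lesssim\|\dive k\|_{L^m}+\|\tr k\|_{W^{1,m}}$. This is the $L^m$ estimate for an elliptic operator with trivial kernel. Indeed, on trace-free tensors $\dive$ is a Cauchy--Riemann operator, and $\Sph$ carries no nonzero holomorphic quadratic differential.
\end{enumerate}

\subsection{Bootstrap assumptions}
Fix a compact neighborhood $\mathfrak K'$ of the set of values of $(\rho,s)$ on $\mathfrak K$, with $c>0$ on $\mathfrak K'$. We assume that the solution is smooth on $[0,T]$, where $T\le1$, and that
\begin{equation}\label{E:BOOT}
(\rho,s)\in\mathfrak K',\qquad \|V\|_{L^\infty H^N}+\|\nabla U\|_{L^2C^\gamma}+\|Z\|_{L^\infty C^\gamma}\le K .
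\end{equation}
Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the quantities listed in Theorem~\ref{T:MAIN}. Those in $\lesssim_K$ may also depend on $K$. We always take $T$ small in terms of $K$. In particular, setting
\[
\eta:=T^{\sigma/2},
\]
we may bound by $\eta$ any quantity that is $\lesssim_KT^\sigma$, and hence any quantity that is $\lesssim_KT^{1/2}$. Our goal is to bound the sum in \eqref{E:BOOT} by a constant independent of $K$.

\subsection{First consequences}
The hypotheses and (F2) give $\|V(0)\|_{H^N}\lesssim1$. Since $\|\partial_tV\|_{H^{N-1}}\lesssim_K1$, interpolation between $H^{N-1}$ and $H^N$ yields
\begin{equation}\label{E:H2}
\|V(t)-V(0)\|_{H^2}\le\eta,\qquad\text{and so}\qquad\|V(t)\|_{C^{0,1/2}}\lesssim\|V(t)\|_{H^2}\lesssim1 .
\end{equation}
Thus $(\rho,s)$ stays in the interior of $\mathfrak K'$, and $U$ oscillates by $O(\eta)$ on spacetime sets of diameter $O(T)$. From (F3), \eqref{E:DIVCURL}, and \eqref{E:H2}, we get
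\begin{equation}\label{E:SCHAUDER}
\|\nabla V\|_{C^\gamma}\lesssim1+\|\nabla U\|_{C^\gamma}+\|Z\|_{C^\gamma}.
\end{equation}
Consequently, $M(t):=1+\|\nabla V(t)\|_{L^\infty}$ satisfies
\begin{equation}\label{E:M}
\|M\|_{L^2}\lesssim_K1,\qquad\|M\|_{L^1}\lesssim_KT^{1/2}.
\end{equation}

\section{Energy and elliptic estimates along constant-time hypersurfaces}\label{S:ENERGY}
For smooth functions $\phi,\psi$ with values in every $H^k$, define
\[
\E[\phi]:=\|\partial\phi(0)\|_{L^2}+\|\square\phi\|_{L^1L^2},\qquad\E'[\psi]:=\|\psi(0)\|_{L^2}+\|B\psi\|_{L^1L^2}.
\]

\begin{proposition}[Top-order estimates]\label{P:ENERGY}
Under \eqref{E:BOOT}, we have $\|V\|_{L^\infty H^N}+\|Z\|_{L^\infty H^{N-1}}\lesssim1$. Moreover,
\begin{align}
\sum_\lambda\lambda^{2(N-1)}\big(\|\square Q_\lambda U(t)\|_{L^2}^2+\|BQ_\lambda Z(t)\|_{L^2}^2\big)&\lesssim_KM(t)^2,\label{E:SOURCE}\\
\sum_\lambda\lambda^{2(N-1)}\big(\E[Q_\lambda U]^2+\E'[Q_\lambda Z]^2\big)&\lesssim1.\label{E:LPENERGY}
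\end{align}
\end{proposition}

\subsection{The energy identities}
With $e:=\frac12\big((B\phi)^2+c^2|\nabla\phi|^2\big)\approx|\partial\phi|^2$, direct computation gives
\begin{equation}\label{E:LOCAL}
\begin{aligned}
\partial_te+\dive\big(ev-c^2(B\phi)\nabla\phi\big)&=-(B\phi)\square\phi+O(Me),\\
\partial_t\psi^2+\dive(\psi^2v)&=2\psi B\psi+O(M\psi^2).
\end{aligned}
\end{equation}
By \eqref{E:M} and Gr\"onwall's inequality,
\begin{equation}\label{E:BASIC}
\|\partial\phi\|_{L^\infty L^2}\lesssim\E[\phi],\qquad\|\psi\|_{L^\infty L^2}\lesssim\E'[\psi].
\end{equation}

\subsection{A commutator estimate}
\begin{lemma}\label{L:COMM}
For $k>0$,
\[
\Big(\sum_\lambda\lambda^{2k}\|[Q_\lambda,F]\nabla G\|_{L^2}^2\Big)^{1/2}\lesssim\|\nabla F\|_{L^\infty}\|G\|_{H^k}+\|\nabla F\|_{H^k}\|G\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Write $F=F'+F''$, where $F'$ is a smooth truncation to frequencies at most $\lambda/16$. Let $\widetilde G_\lambda$ be the sum of the $G_\nu$ with $\lambda/8\le\nu\le8\lambda$. Then $[Q_\lambda,F']\nabla G=[Q_\lambda,F']\nabla\widetilde G_\lambda$. The kernel of $Q_\lambda$ shows that $[Q_\lambda,F']$ has norm $O(\lambda^{-1}\|\nabla F\|_{L^\infty})$ on $L^2$, and $\|F''\|_{L^\infty}$ obeys the same bound. Hence $[Q_\lambda,F']\nabla G$ and $F''Q_\lambda\nabla G$ are $O(\|\nabla F\|_{L^\infty}\|\widetilde G_\lambda\|_{L^2})$ in $L^2$. The remaining term is
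\[
Q_\lambda(F''\nabla G)=Q_\lambda\nabla(F''G)-Q_\lambda(G\nabla F''),
\]
which is $O(\|\nabla F''\|_{L^2}\|G\|_{L^\infty})$ in $L^2$. Since $k>0$, we have $\sum_\lambda\lambda^{2k}\|\nabla F''\|_{L^2}^2\lesssim\|\nabla F\|_{H^k}^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:ENERGY}}
By \eqref{E:WAVE}, \eqref{E:TRANS}, and (F2), we have $\|(\square U,BZ)\|_{H^{N-1}}\lesssim_KM$. Since $g^{00}=-1$, the commutator $[Q_\lambda,\square]U$ is a sum of terms $[Q_\lambda,f(U)]\nabla\partial U$. Also $[Q_\lambda,B]Z=[Q_\lambda,v]\cdot\nabla Z$. Lemma~\ref{L:COMM} with $k=N-1$ therefore gives \eqref{E:SOURCE}. Minkowski's inequality, \eqref{E:M}, and the bound $\|(\partial U,Z)(0)\|_{H^{N-1}}\lesssim1$ then give \eqref{E:LPENERGY}.

By \eqref{E:BASIC}, it follows that $\|(\partial U,Z)\|_{L^\infty H^{N-1}}\lesssim1$. Finally, Plancherel's theorem, \eqref{E:DIVCURL}, (F2), and \eqref{E:H2} give
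\[
\|\nabla Y\|_{H^{N-1}}\lesssim\|(\dive Y,\curl Y)\|_{H^{N-1}}\lesssim\|(Z,\nabla U)\|_{H^{N-1}}\lesssim1 .
\]
Together with \eqref{E:H2}, this bounds $V$ in $H^N$.\hfill$\qed$

\section{Energy estimates along sound cones}\label{S:FLUX}
Let $I\subset[0,T]$ be an interval with $t_0$ as one endpoint. A \emph{regular sound cone} is a smooth family of embedded spheres $\cS_t\subset\R^3$, $t\in I\setminus\{t_0\}$, with two properties: it shrinks to a point as $t\to t_0$, and its velocity along a unit normal $n$ is $v\cdot n+c$. The normal may point inward or outward. We write
\[
\Pi:=\mathrm{Id}-n\otimes n,\qquad\sn:=\Pi\nabla,\qquad L:=B+c\,\partial_n,\qquad\uL:=B-c\,\partial_n .
\]

\begin{proposition}[Flux estimates]\label{P:FLUX}
On any regular sound cone,
\[
\int_I\int_{\cS_t}\big(|L\phi|^2+|\sn\phi|^2\big)\,dA\,dt\lesssim\E[\phi]^2,\qquad\int_I\int_{\cS_t}\psi^2\,dA\,dt\lesssim\E'[\psi]^2 .
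\]
\end{proposition}

\begin{proof}
Integrate \eqref{E:LOCAL} over the spacetime region enclosed by the cone. Up to an overall sign, the integrands on the lateral boundary are
\[
ce+c^2(B\phi)\partial_n\phi=\tfrac c2\big(|L\phi|^2+c^2|\sn\phi|^2\big)\qquad\text{and}\qquad c\psi^2 .
\]
All other terms are controlled by \eqref{E:BASIC} and \eqref{E:M}.
\end{proof}

\section{The Strichartz estimate and H\"older control of the wave variables}\label{S:STRICH}
We prove the next theorem in Sects.\,\ref{S:CONES}--\ref{S:PROOF}, using only the results of Sects.\,\ref{S:BOOT}--\ref{S:FLUX}.

\begin{theorem}[Strichartz estimate]\label{T:STRICH}
Assume \eqref{E:BOOT}, with $T$ small in terms of $K$, and fix $\epsilon>0$. Then every smooth $\phi$ satisfies
\[
\|\phi\|_{L^2L^\infty}\lesssim\|\partial\phi(0)\|_{H^\epsilon}+\|\square\phi\|_{L^1H^\epsilon}.
\]
The constant depends on $\epsilon$ but not on $K$.
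\end{theorem}

We apply it to $\phi=U_\lambda$, with $\epsilon:=(\sigma-\gamma)/2$. By \eqref{E:SOURCE}, we have $\|\square U_\lambda\|_{L^2}\lesssim_KM\lambda^{-1-\sigma}$ and
\[
\|\nabla\square U_\lambda\|_{L^2}\lesssim\|\square\nabla U_\lambda\|_{L^2}+M\|\nabla\partial U_\lambda\|_{L^2}\lesssim_KM\lambda^{-\sigma}.
\]
Interpolation and \eqref{E:M} give $\|\square U_\lambda\|_{L^1H^\epsilon}\le\eta\lambda^{\epsilon-1-\sigma}$. Hence $\|U_\lambda\|_{L^2L^\infty}\lesssim\lambda^{\epsilon-1-\sigma}$, and Bernstein's inequality yields
\begin{equation}\label{E:IMPROVED}
\|\nabla U\|_{L^2C^\gamma}\lesssim\sum_\lambda\lambda^{1+\gamma}\lambda^{\epsilon-1-\sigma}\lesssim1 .
\end{equation}

\section{Schauder-transport estimates and the proof of Theorem~\ref{T:MAIN}}\label{S:SCHAUDER}
By \eqref{E:M}, the flow maps of $v$ and their inverses have Lipschitz constants at most $2$. We integrate \eqref{E:TRANS} along this flow and use \eqref{E:H2}, \eqref{E:SCHAUDER}, and \eqref{E:IMPROVED}:
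\begin{align*}
\|Z\|_{L^\infty C^\gamma}&\lesssim\|Z(0)\|_{C^\gamma}+\|BZ\|_{L^1C^\gamma}\\
&\lesssim1+\int_0^T\big(1+\|\nabla U\|_{C^\gamma}\big)\big(1+\|\nabla U\|_{C^\gamma}+K\big)\,dt\lesssim1+KT^{1/2}\lesssim1 .
\end{align*}
Combined with Proposition~\ref{P:ENERGY} and \eqref{E:IMPROVED}, this shows that there is a constant $C_0$, independent of $K$, with the following property. If \eqref{E:BOOT} holds and $T\le T_0(K)$, then the sum in \eqref{E:BOOT} is at most $C_0$, and $(\rho,s)$ stays in the interior of $\mathfrak K'$.

Enlarge $C_0$ so that it also bounds this sum at $T=0$, and take $K:=2C_0$. The sum is continuous in $T$. Hence \eqref{E:BOOT} holds for every $T\le T_0(K)$ for which the smooth solution exists, and by (F1) the solution exists on $[0,T_0(K)]$. The bounds of Theorem~\ref{T:MAIN} follow from \eqref{E:BOOT}, (F2), and $\partial_tU=f(U)\nabla U$. It remains only to prove Theorem~\ref{T:STRICH}.

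\section{Construction of the sound cones and their structure equations}\label{S:CONES}

\subsection{Rays}
A \emph{ray} is a solution $(X,\xi)$ of Hamilton's equations for $H:=v\cdot\xi+c|\xi|$. Its \emph{direction} is $n:=\xi/|\xi|$. Thus
\begin{equation}\label{E:RAY}
\dot X=v+cn,\qquad\dot n=-\Pi(\nabla c+n_k\nabla v^k),\qquad\tfrac{d}{dt}\ln|\xi|=O(M).
\end{equation}
Rays exist on all of $[0,T]$ and depend smoothly on their data. Since $H$ is homogeneous of degree one in $\xi$, we have $\xi\cdot H_\xi=H$ and $\xi\cdot H_{\xi\xi}=0$. It follows that for any smooth family of rays, with $X'$ the derivative in the parameter at fixed $t$,
\begin{equation}\label{E:GAUSS}
\xi\cdot X'\ \text{ is constant in }t .
\end{equation}

Fix a vertex $P=(t_0,x_0)\in[0,T]\times\R^3$, and let $U_0$, $v_0$, $c_0$ be the values of $U$, $v$, $c$ there. For $\omega\in\Sph$, let $X=X_P(t,\omega)$ be the ray with $(X,\xi)=(x_0,\omega)$ at time $t_0$. We put $r:=t-t_0$, \emph{which may have either sign}, and view all quantities on the cone as functions of $(r,\omega)$. Then $L=\partial_r$.

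As long as $X(r,\cdot)$ is an embedding, \eqref{E:GAUSS} shows that $n$ is normal to its image $\cS_t$. So we have a regular sound cone. We let $\sD$ be the Laplacian of $\cS_t$ for the Euclidean induced metric, and we define
\[
\theta:=\sn n,\qquad h:=\tr\theta,\qquad q:=c\,\theta-\Pi/r,\qquad dA=J\,d\omega .
\]
Here $\theta$ is the Euclidean second fundamental form. Both $\theta$ and $q$ are symmetric tangential $3\times3$ matrices, and $ch=2/r+\tr q$.

The functions $(X-x_0)/r$ and $n$ are smooth up to $r=0$, where they equal $v_0+c_0\omega$ and $\omega$. Hence $q$ is smooth up to $r=0$, and $J/r^2\to c_0^2$ as $r\to0$.

\subsection{Structure equations}
We write $\G$ for any expression of the form $f(U,n)\nabla U$. For example, $LU$, $\uL U$, and $Ln$ have this form.

\begin{lemma}[The wave operator on a cone]
For every smooth spacetime function $\phi$,
\begin{equation}\label{E:FRAME}
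L\uL\phi=c^2\sD\phi+c^2h\,\partial_n\phi-\square\phi+\G\cdot\nabla\phi .
\end{equation}
\end{lemma}

\begin{proof}
In Cartesian components, $L\uL\phi=L^\alpha\uL^\beta\partial_\alpha\partial_\beta\phi+L(v-cn)\cdot\nabla\phi$. The first term equals $-\square\phi+c^2\Pi^{ij}\partial_i\partial_j\phi$, and $\Pi^{ij}\partial_i\partial_j\phi=\sD\phi+h\partial_n\phi$.
\end{proof}

\begin{lemma}[Renormalized Raychaudhuri equation]
The function $z:=\tr q+c^{-1}(\uL c+n\cdot\uL v)=\tr q+\G$ satisfies
\begin{equation}\label{E:RAYCH}
Lz+\frac2r\,z=\frac1r\,\G-|q|^2+q\,\G+\G\,\G+f(U,n)Z .
\end{equation}
\end{lemma}

\begin{proof}
In coordinates on $\Sph$, we have $h=G^{AB}\partial_AX\cdot\partial_Bn$, where $G_{AB}=\partial_AX\cdot\partial_BX$. Differentiating in $r$ and using \eqref{E:RAY}, we find
\[
Lh=-\theta:\sn(v+cn)+\sn\cdot Ln=-c|\theta|^2-2\,\theta:\sn v-\sD c-n\cdot\sD v .
\]
Apply \eqref{E:FRAME} to $c$ and to the components of $v$, and use \eqref{E:WAVE}. With $\Gamma:=c^{-1}(\uL c+n\cdot\uL v)$, the result is
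\[
c\,(\sD c+n\cdot\sD v)=L\Gamma+h\,\G+\G\,\G+f(U,n)Z .
\]
Therefore $L(ch+\Gamma)=-|c\theta|^2+\theta\,\G+\G\,\G+f(U,n)Z$. Now substitute $c\theta=\Pi/r+q$, $|c\theta|^2=2/r^2+(2/r)\tr q+|q|^2$, and $ch+\Gamma=2/r+z$.
\end{proof}

\section{Estimates for the sound cones}\label{S:CONEEST}
Fix $m>2$ with $\frac32(1-\frac2m)<\sigma$, and let $\A:=W^{1,m}(\Sph)$. This is a Banach algebra of continuous functions of $\omega$, and composition with a smooth function preserves its bounded sets. We measure vectors and matrices by their Cartesian components. Define
\begin{align*}
\mathcal N(r)&:=\Big\|\frac{X-x_0}{r}-v_0-c_0\omega\Big\|_{W^{2,m}(\Sph)}+\|n-\omega\|_\A+\|U-U_0\|_\A,\\
\mu(r)&:=\|q\|_\A+\|\nabla U\|_\A .
\end{align*}

\begin{proposition}[Control of a single cone]\label{P:CONE}
Assume \eqref{E:BOOT}, with $T$ small in terms of $K$. For every vertex $P$ and every $t\in[0,T]\setminus\{t_0\}$, the map $X_P(t,\cdot)$ is an embedding. Moreover,
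\[
\sup_r\mathcal N(r)\le\eta,\qquad\|\mu\|_{L^2_r}\lesssim_K1 .
\]
\end{proposition}

\begin{proof}
We treat $r>0$; the argument for $r<0$ is the same. Since $\mathcal N$ is continuous and $\mathcal N(0)=0$, it suffices to prove the estimates on an interval $(0,r_1]$ on which $\mathcal N\le\varepsilon_0$. Here $\varepsilon_0$ is a small constant, fixed in Step 3, and $\eta<\varepsilon_0$.

On this interval, $(X-x_0)/r$ is $C^1$-close to $v_0+c_0\omega$. Thus $X(r,\cdot)$ is an embedding, $J\approx r^2$, and $|\nabla_\omega\phi|\approx r|\sn\phi|$. Also $\|f(U,n)\|_\A\lesssim1$, so that $\|\G\|_\A\lesssim\|\nabla U\|_\A$.

\smallskip
\noindent\textbf{Step 1: The fluid on the cone.}
Let $F_\lambda:=\nabla_\omega(\nabla U_\lambda,Z_\lambda)$. Proposition~\ref{P:FLUX}, applied to $\phi=\nabla U_\lambda$ and $\psi=\nabla Z_\lambda$, and \eqref{E:LPENERGY} give $\|F_\lambda\|_{L^2_rL^2_\omega}\lesssim\lambda^{-\sigma}$. Bernstein's inequality and Proposition~\ref{P:ENERGY} give $|F_\lambda|\lesssim\lambda^{3/2-\sigma}$. By H\"older's inequality,
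\[
\|F_\lambda\|_{L^2_rL^m_\omega}\lesssim\lambda^{-\sigma+\frac32(1-\frac2m)},
\]
which is summable in $\lambda$. Since \eqref{E:BOOT} controls $(\nabla U,Z)$ in $L^2L^\infty$, we obtain
\begin{equation}\label{E:FLUIDCONE}
\|(\nabla U,Z)\|_{L^2_r\A}\lesssim_K1 .
\end{equation}

\noindent\textbf{Step 2: The trace of $q$.}
Multiply \eqref{E:RAYCH} by $r^2$ and integrate from the vertex, where $z$ is bounded:
\[
\|z(r)\|_\A\lesssim\frac1r\int_0^r\|\nabla U\|_\A\,dr'+\int_0^r\big(\mu^2+\|Z\|_\A\big)\,dr' .
\]
Let $\Theta(r):=\|\mu\|_{L^2(0,r)}$. Hardy's inequality and \eqref{E:FLUIDCONE} give
\begin{equation}\label{E:TRQ}
\|\tr q\|_{L^2((0,r);\A)}\lesssim_K1+T^{1/2}\Theta(r)^2 .
\end{equation}

\noindent\textbf{Step 3: The trace-free part of $q$.}
Let $\hat\theta:=\theta-\frac12h\Pi$, so that $q=c\hat\theta+\frac12(\tr q)\Pi$. At fixed $r$, let $\widetilde G$ and $k$ be the pullbacks of the Euclidean metric and of $\hat\theta$ under the map $X/(c_0r)$. Then $\widetilde G$ is within $O(\varepsilon_0)$ of the round metric in $W^{1,m}$, and $\|\hat\theta\|_\A\approx\|k\|_{W^{1,m}}$. The Codazzi equation for surfaces in $\R^3$ states that
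\[
\tr_{\widetilde G}k=0,\qquad\dive_{\widetilde G}k=\tfrac12\,dh .
\]
Because $W^{1,m}\subset L^\infty$, replacing $\widetilde G$ with the round metric changes the trace in $W^{1,m}$, and the divergence in $L^m$, by $O(\varepsilon_0)\|k\|_{W^{1,m}}$. If $\varepsilon_0$ is small, (F4) therefore gives $\|\hat\theta\|_\A\lesssim\|\nabla_\omega h\|_{L^m}$.

Now $h=c^{-1}(2/r+\tr q)$ and $|\nabla_\omega c|\lesssim r|\nabla U|$. Hence
\[
\|q\|_\A\lesssim\|\tr q\|_\A+\|\nabla U\|_\A .
\]
With \eqref{E:FLUIDCONE} and \eqref{E:TRQ}, this yields $\Theta(r)\lesssim_K1+T^{1/2}\Theta(r)^2$. Since $\Theta$ is continuous and $\Theta(0)=0$, we conclude that $\Theta(r_1)\lesssim_K1$ when $T$ is small.

\smallskip
\noindent\textbf{Step 4: The bound for $\mathcal N$.}
We have $L(U,n)=\G$. If $R$ is one of the three rotation vectorfields of $\Sph$, then $L(RX)=R(v+cn)=(c\theta+\G)RX$, and so
\[
L(RX/r)=(q+\G)\,RX/r .
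\]
Integrating these equations in $\A$ from $r=0$ bounds $U-U_0$, $n-\omega$, and $RX/r-c_0R\omega$ by $O(\int_0^r\mu)$. The same bound holds for $(X-x_0)/r-v_0-c_0\omega$, which is the average of $v+cn-v_0-c_0\omega$ over $(0,r)$. Thus $\mathcal N\lesssim_KT^{1/2}$, and so $\mathcal N\le\eta$.
\end{proof}

\section{Proof of the Strichartz estimate of Theorem~\ref{T:STRICH}}\label{S:PROOF}
For $0\le\tau<t\le T$, let $\cS^\tau_{t,x}$ be the section at time $\tau$ of the cone with vertex $(t,x)$. For a function $f$ on $\R^3$, define
\[
\M_\tau f(t):=\sup_{x\in\R^3}\frac1{t-\tau}\int_{\cS^\tau_{t,x}}|f|\,dA .
\]
The theorem follows from two propositions.

\begin{proposition}[Kirchhoff's formula with an energy error]\label{P:KIRCH}
There is a constant $C_K$ such that for $0<t\le T$,
\[
\|\phi(t)\|_{L^\infty}\lesssim t^{-1}\M_0[\phi(0)](t)+\M_0[\partial\phi(0)](t)+\int_0^t\M_\tau[\square\phi(\tau)](t)\,d\tau+C_K\E[\phi].
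\]
\end{proposition}

\begin{proposition}[The spherical maximal function]\label{P:MAX}
For $\epsilon>0$, smooth $f$, and $0\le\tau<T$, we have, with constants independent of $K$ and $\tau$,
\[
\|\M_\tau f\|_{L^2(\tau,T)}\lesssim\|f\|_{H^\epsilon},\qquad\|t^{-1}\M_0f\|_{L^2(0,T)}\lesssim\|\nabla f\|_{H^\epsilon}.
\]
\end{proposition}

Indeed, take the $L^2_t$ norm in Proposition~\ref{P:KIRCH}, and use Minkowski's inequality for the integral in $\tau$. The last term contributes $C_KT^{1/2}\E[\phi]\le\E[\phi]$. Proposition~\ref{P:MAX} bounds the others, and Theorem~\ref{T:STRICH} follows.

\subsection{Proof of Proposition~\ref{P:KIRCH}}
We work on the cone with vertex $P=(t_0,x_0)$, for $-t_0\le r<0$. Split the last term of \eqref{E:FRAME} as $\beta c\,\partial_n\phi+\G\cdot\sn\phi$, where $\beta=\G$. Since $c\,\partial_n\phi=\frac12(L\phi-\uL\phi)$, we obtain
\[
L\uL\phi+\tfrac12(ch+\beta)(\uL\phi-L\phi)=c^2\sD\phi+\G\cdot\sn\phi-\square\phi .
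\]
The weight $w:=r\exp\big(\frac12\int_0^r(\tr q+\beta)\,dr'\big)$ satisfies $Lw=\frac12(ch+\beta)w$. Therefore
\begin{equation}\label{E:KIRCH}
L(w\uL\phi-\phi)=(Lw-1)L\phi+w\,\G\cdot\sn\phi+wc^2\sD\phi-w\,\square\phi .
\end{equation}
We will integrate this against $d\omega\,dr$.

Let $\bar\mu(r)$ be the average of $\mu$ between $r$ and $0$. By Proposition~\ref{P:CONE} and Hardy's inequality, $\|\mu+\bar\mu\|_{L^2_r}\lesssim_K1$. In particular, $|r|\bar\mu\le\eta$, so that $|w|\approx|r|$ and
\[
|Lw-1|+|w\,\G|\lesssim|r|(\mu+\bar\mu).
\]
Since $J\approx r^2$, the integral in $\omega$ of the first two terms on the right of \eqref{E:KIRCH} is bounded by a constant times
\begin{equation}\label{E:ERROR}
(\mu+\bar\mu)\,\|(L\phi,\sn\phi)\|_{L^2(\cS_t)} .
\end{equation}

For the third term, the first variation of area gives $L\ln J=ch+\sn\cdot v=2/r+\tr q+\G$. Also $L\ln c=\G$. Hence
\[
\frac{wc^2}{J}=\frac{e^\Lambda}{r},\qquad\Lambda=\int_0^r\big(-\tfrac12\tr q+\G\big)\,dr',\qquad\|\Lambda\|_\A\lesssim|r|\bar\mu\le\eta .
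\]
We integrate by parts on the closed surface $\cS_t$:
\[
\Big|\int_{\Sph}wc^2\sD\phi\,d\omega\Big|=\frac1{|r|}\Big|\int_{\cS_t}e^\Lambda\,\sn\Lambda\cdot\sn\phi\,dA\Big|\lesssim\frac{\|\nabla_\omega\Lambda\|_{L^2(\Sph)}}{|r|}\,\|\sn\phi\|_{L^2(\cS_t)} .
\]
This too is bounded by \eqref{E:ERROR}. By the Cauchy--Schwarz inequality and Proposition~\ref{P:FLUX}, the integral of \eqref{E:ERROR} in $r$ is $\lesssim_K\E[\phi]$.

Finally, $w\uL\phi-\phi\to-\phi(P)$ as $r\to0$. We conclude that
\[
4\pi\phi(P)=\int_{\Sph}(\phi-w\uL\phi)\big|_{r=-t_0}\,d\omega+\int_{-t_0}^0\int_{\Sph}w\,\square\phi\,d\omega\,dr+\mathrm{Err},\qquad|\mathrm{Err}|\lesssim_K\E[\phi].
\]
Since $|w|\approx|r|$ and $d\omega\approx r^{-2}dA$, this proves the proposition.\hfill$\qed$

\subsection{Reduction of Proposition~\ref{P:MAX} to thin shells}\label{SS:SHELLS}
Translating time, we may take $\tau=0$. We write $\cS_{t,x}:=\cS^0_{t,x}$ and $\M:=\M_0$.

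\subsubsection*{A trace bound}
By Proposition~\ref{P:CONE}, $\cS_{t,x}$ is $C^1$-close, relative to its size, to a round sphere of radius comparable to $t$. Let $y_0$ be the center of that sphere, and put $\nu:=(y-y_0)/|y-y_0|$. The inner product of $\nu$ with the outward normal of $\cS_{t,x}$ is at least $1/2$. The divergence theorem for $|f|\nu$ and the inequalities of H\"older and Hardy give
\begin{equation}\label{E:TRACE}
\int_{\cS_{t,x}}|f|\,dA\lesssim\int_{|y-y_0|\lesssim t}\Big(|\nabla f|+\frac{|f|}{|y-y_0|}\Big)dy\lesssim t^{3-3/b}\|\nabla f\|_{L^b},\qquad2\le b<3 .
\end{equation}
Choose $b>2$ with $H^\epsilon\subset L^b$. Then $t^{1-3/b}\in L^2(0,1)$, which proves the second estimate of Proposition~\ref{P:MAX}.

For the first estimate, it suffices to show that for $0<\delta\le1/2$,
\begin{equation}\label{E:LOG}
\|\M f\|_{L^2(0,T)}\lesssim\log(1/\delta)\big(\|f\|_{L^2}+\delta\|\nabla f\|_{L^2}\big).
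\end{equation}
One then applies \eqref{E:LOG} to $f_\lambda$, with $\delta=1/(2\lambda)$, and sums in $\lambda$. By \eqref{E:TRACE} with $b=2$, the times $t\le2\delta$ contribute $O(\delta\|\nabla f\|_{L^2})$. So from now on $2\delta\le t<T$.

\subsubsection*{Localization}
Tile $\R^3$ by cubes $\mathcal Q$ of side $T$. Then $(\M f)^2$ is at most the sum over $\mathcal Q$ of the squares of the suprema over $x\in\mathcal Q$. It is therefore enough to prove \eqref{E:LOG} for $x$ in one cube, with the norms on the right taken over a fixed dilate of that cube.

All the rays used below stay within $O(T)$ of $\mathcal Q$, where $(v,c)=(v_*,c_*)+O(\eta)$ for some constants $v_*,c_*$. The change of variables $x\mapsto(x-tv_*)/c_*$ preserves the form of \eqref{E:RAY}. So we may assume that
\[
v=O(\eta),\qquad c=1+O(\eta),
\]
with $x$ now ranging over a ball of radius $O(T)$. For every vertex $P=(t_0,x_0)$ in this region, Proposition~\ref{P:CONE} gives $n=\omega+O(\eta)$ and
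\begin{equation}\label{E:C1}
\begin{aligned}
X_P(t,\omega)-x_0&=(t-t_0)\big(\omega+O(\eta)\big),\\
X_P(t,\omega)-X_P(t,\omega')&=(t-t_0)\big(\omega-\omega'+O(\eta|\omega-\omega'|)\big).
\end{aligned}
\end{equation}

\subsubsection*{The arrival time}
Fix $x$, and apply \eqref{E:GAUSS} to the rays through $(t_0,x)$ with direction $\omega$, with $t_0$ as the parameter. At the vertex, $\xi\cdot X'=-(c+v\cdot\omega)=-1+O(\eta)$. By \eqref{E:RAY} and \eqref{E:M}, $|\xi|=1+O(\eta)$ along the ray. Since $-n$ is the outward normal of $\cS_{t,x}$, these spheres move outward with normal speed $1+O(\eta)$ as $t$ increases.

They are therefore the level sets $\{u_x=t\}$ of a function $u_x$, which is smooth where $0<u_x<T$. We extend it continuously by $u_x(x)=0$, and by $u_x=T$ outside $\cS_{T,x}$. Let $n_x(y)$ be the direction at $(0,y)$ of the ray that joins this point to $(u_x(y),x)$. Then
\begin{equation}\label{E:GRADU}
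\nabla u_x=-\zeta\,n_x\qquad\text{for a scalar function }\zeta=1+O(\eta).
\end{equation}

\subsubsection*{Thickening}
Let $A_{t,x}:=\{t-\delta\le u_x\le t\}$. Apply the divergence theorem on $A_{t,x}$ to $\delta^{-1}(u_x-t+\delta)|f|\nu$, where $\nu:=(y-x)/|y-x|$. Since $|y-x|\gtrsim\delta$ on $A_{t,x}$, we get
\begin{equation}\label{E:THICK}
\int_{\cS_{t,x}}|f|\,dA\lesssim\frac1\delta\int_{A_{t,x}}\big(|f|+\delta|\nabla f|\big)\,dy .
\end{equation}
Cover $\Sph$ by finitely many caps $\cO$ of radius $\kappa$, where $\kappa$ is a small constant fixed below and $\eta\le\kappa$. Define
\[
A^\cO_{t,x}:=\{y\in A_{t,x}:n_x(y)\in\cO\}.
\]

\subsection{The overlap of two shells}
\begin{lemma}[Overlap bound]\label{L:OVERLAP}
For $2\delta\le t'\le t<T$ and all $x,x'$ in the region above,
\[
\big|A^\cO_{t,x}\cap A^\cO_{t',x'}\big|\lesssim\log(1/\delta)\,\frac{\delta^2\,tt'}{t-t'+\delta}.
\]
\end{lemma}

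\begin{proof}
If $t-t'\le\delta$, the bound follows from $|A_{t',x'}|\lesssim\delta t'^2$. So assume that $t-t'>\delta$. Fix $t_1\in[t'-\delta,t']$, and set
\[
P:=(t_1,x'),\qquad d:=t-t_1,\qquad y(\omega):=X_P(0,\omega),\qquad F(\omega):=u_x(y(\omega)).
\]
Then $t_1\approx t'$, $d\approx t-t'+\delta$, and $d\ge\delta$. Define
\[
E_0:=\{\omega:t-\delta\le F(\omega)\le t\},\qquad E:=\{\omega:y(\omega)\in A^\cO_{t,x}\cap A^\cO_{t',x'}\}\subset E_0 .
\]
By the coarea formula for $u_{x'}$, and because $dA\approx t_1^2\,d\omega$ on $\cS_{t_1,x'}$, it suffices to prove that
\begin{equation}\label{E:GOAL}
|E|\lesssim\log(1/\delta)\,\frac{\delta t}{t_1d}.
\end{equation}

\noindent\textbf{Step 1: The gradient of $F$.}
Continue the rays through $P$ forward to time $t$, and put $W(\omega):=x-X_P(t,\omega)$. By \eqref{E:C1},
\begin{equation}\label{E:BILIP}
|W(\omega)-W(\omega')|\approx d\,|\omega-\omega'| .
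\end{equation}
Let $\omega\in E_0$. Two rays leave the point $(0,y(\omega))$, with directions $n_1:=n_x(y(\omega))$ and $n_2:=n_{x'}(y(\omega))$. At time $F=F(\omega)$, the first is at $x$ and the second is at $X_P(F,\omega)=X_P(t,\omega)+O(\delta)$. We apply \eqref{E:C1} to the \emph{forward} cone with vertex $(0,y(\omega))$ and obtain
\begin{equation}\label{E:ANGLE}
F\,(n_1-n_2)=W+O(\eta|W|+\delta).
\end{equation}
Let $e$ be a unit tangent vector to $\Sph$ at $\omega$. Then $\partial_ey=-t_1(e+O(\eta))$ and $n_2\cdot\partial_ey=0$. So \eqref{E:GRADU} gives $\partial_eF=-\zeta\,(n_1-n_2)\cdot\partial_ey$, and therefore
\begin{equation}\label{E:GRADF}
\partial_eF=\frac{t_1}{F}\big(W\cdot e+O(\eta|W|+\delta)\big)\qquad\text{on }E_0 .
\end{equation}

\noindent\textbf{Step 2: Decomposition of $E$.}
By \eqref{E:BILIP}, the set where $|W|\le2\delta/\kappa$ has measure $\lesssim(\delta/d)^2\le\delta t/(t_1d)$. The rest of $E$ is covered by $O(\log(1/\delta))$ sets
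\[
E_\vartheta:=\{\omega\in E:\vartheta\le|W(\omega)|<2\vartheta\},\qquad\vartheta\ge\delta/\kappa\ \text{ dyadic}.
\]
Again by \eqref{E:BILIP}, $E_\vartheta$ has diameter $O(\ell)$, where $\ell:=\min(1,\vartheta/d)$. It is thus covered by a bounded number (depending on $\kappa$) of discs of radius $\kappa\ell$ with centers in $E_\vartheta$. It remains to show that each such disc meets $E_0$ in measure $O(\delta t/(t_1d))$.

\smallskip
\noindent\textbf{Step 3: One disc.}
Let $\omega_1\in E_\vartheta$ be the center. In this step, the constants in $O(\cdot)$ are independent of $\kappa$. At $\omega_1$, both $n_1$ and $n_2$ lie in $\cO$, and $n_2=\omega_1+O(\eta)$. Since $n_1-n_2$ is orthogonal to $n_1+n_2=2\omega_1+O(\kappa)$, it follows from \eqref{E:ANGLE} that $W(\omega_1)\cdot\omega_1=O(\kappa\vartheta)$. Let $e_1$ be the unit vector along the tangential part of $W(\omega_1)$. Then $W(\omega_1)\cdot e_1\ge\vartheta-O(\kappa\vartheta)$. By \eqref{E:BILIP}, $W=W(\omega_1)+O(\kappa\vartheta)$ throughout the disc.

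Foliate the disc by the arcs whose orthogonal projections to the tangent plane at $\omega_1$ are parallel to $e_1$. Their unit tangents are $e=e_1+O(\kappa)$. Fixing $\kappa$ small, we deduce from \eqref{E:GRADF} that along these arcs
\[
\partial_eF\ge\frac{t_1\vartheta}{2t}\qquad\text{wherever }\ t-\delta\le F\le t .
\]
So, along an arc, $F$ can cross the range $[t-\delta,t]$ only upward, and hence at most once. Each arc therefore meets $E_0$ in an interval of length at most $2\delta t/(t_1\vartheta)$. By Fubini's theorem, the disc meets $E_0$ in measure
\[
\lesssim\ell\,\frac{\delta t}{t_1\vartheta}\le\frac{\delta t}{t_1d}.
\]
This proves \eqref{E:GOAL}.
\end{proof}

\subsection{Completion of the proof}
The integrals over $\cS_{t,x}$ are continuous in $x$. By monotone convergence, we may thus restrict $x$ to a finite set, and then choose a maximizing point $x(t)$ measurably. For $j\in L^2(2\delta,T)$ with $j\ge0$, Lemma~\ref{L:OVERLAP} and Young's inequality give
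\[
\Big\|\int\frac{j(t)}{\delta t}\,\mathbf 1_{A^\cO_{t,x(t)}}\,dt\Big\|_{L^2(\R^3)}^2\lesssim\log(1/\delta)\iint\frac{j(t)j(t')}{|t-t'|+\delta}\,dt\,dt'\lesssim\log^2(1/\delta)\,\|j\|_{L^2}^2 .
\]
The function on the left is supported in a fixed dilate of $\mathcal Q$. We pair it with $|f|+\delta|\nabla f|$, sum over the caps $\cO$, and use \eqref{E:THICK}. By duality, this yields the localized form of \eqref{E:LOG}.

This proves Proposition~\ref{P:MAX}, and with it Theorem~\ref{T:STRICH} and Theorem~\ref{T:MAIN}.\hfill$\qed$

\end{document}
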